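\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\zf}{{\mathfrak z}}
\newcommand{\vp}{{\rm v}_P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{assume}[equation]{Assumption}
\newtheorem*{cont}{Condition T}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of the stable limit laws for one-dimensional
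transient random walks in Markov environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mayer-Wolf, Roitershtein and
Zeitouni \cite{mrz} on stable limit laws, of index $\kappa\in(0,2]$, for
a transient random walk on $\zz$ whose environment is driven by a Markov
chain. An exact identity lets us follow the annealed characteristic
function of the hitting times from one site to the next. The proof needs
no branching process and no regeneration times, treats finite and general
state spaces together, and gives a formula for the scale parameter.
\end{abstract}

\section{Introduction and Statement of Results}
\label{intro}

Let $\omega=(\omega_i)_{i\in\zz}$ be a stationary ergodic sequence in
$(0,1)$, with law $P$. Given this {\em environment}, the walk
$(X_n)_{n\ge0}$ starts at $0$ and steps from $i$ to $i+1$ with
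probability $\omega_i$, and to $i-1$ otherwise. We write $P_\omega$ for
its {\em quenched} law and $\pp=P\otimes P_\omega$ for the {\em annealed}
law. The expectations under $P$, $P_\omega$, $\pp$ are $E$, $E_\omega$,
$\ee$. Put
\[
\rho_i=\frac{1-\omega_i}{\omega_i},\qquad T_n=\min\{k:X_k=n\}.
\]
Solomon \cite{solomon} and, for ergodic environments, Alili \cite{alili}
showed that if $E\log\rho_0<0$, then $\pp$-a.s.
\begin{equation}\label{speed}
X_n\to+\infty\qquad\text{and}\qquad
\frac{X_n}{n}\to\vp=\Bigl(1+2\sum_{k\ge1}E(\rho_1\cdots\rho_k)\Bigr)^{-1};
\end{equation}
see also \cite[Sect.~2.1]{notes}.

For i.i.d.\ environments, Kesten, Kozlov and Spitzer \cite{kks} found the
limit laws of $T_n$ and $X_n$ by studying a branching process with
immigration. Later approaches to the i.i.d.\ case use the deep valleys of
the potential \cite{esz,estz}, Poisson limits for the traps
\cite{dg,ps}, or regular variation of the branching process \cite{bk}.
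The extension to Markov environments is due to Mayer-Wolf, Roitershtein
and Zeitouni \cite{mrz}, and theirs is the only proof of it that we know.
It constructs joint regeneration times for the chain and the branching
process, adapts the tail estimates of \cite{kks} to the population of a
cycle, and appeals to Markov renewal theory and to limit theorems for
one-dependent sequences. In this paper we prove the same theorem without
these steps.

\medskip\noindent{\bf Basic setup:} Let $(x_n)_{n\in\zz}$ be a stationary
Markov chain on a space $(\cals,\calt)$, with $\calt$ countably
generated. Its transition kernel is $H$, its marginal law is $\mu$, and
$P_x$ is its law when started from $x_0=x$. The environment is
$\omega_{-n}=\omega(x_n)$ for a measurable function $\omega(\cdot)$, so
that $\rho_{-n}=\rho(x_n)$. Define
\begin{equation}\label{defs}
\Pi_n=\rho(x_1)\cdots\rho(x_n),\qquad R=\sum_{n\ge1}\Pi_n,\qquad
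\Lambda(\beta)=\limsup_{n\to\infty}\frac1n\log E\,\Pi_n^\beta .
\end{equation}
The hypotheses are those of \cite{mrz}; for the wording of the last one
see Remark~\ref{span}.

\begin{assume}\label{main-ass}\mbox{}
\begin{itemize}
\item[(A1)] Either $\cals$ is finite and the chain is irreducible, or
there are $m\ge1$, $c_r\ge1$ and a probability measure $\psi$ with
$c_r^{-1}\psi\le H^m(x,\cdot)\le c_r\psi$ for all $x\in\cals$.
\item[(A2)] $\epsilon<\omega_0<1-\epsilon$ a.s., for some $\epsilon>0$.
\item[(A3)] $\Lambda(\beta_1)<0\le\Lambda(\beta_2)$ for some
$\beta_1,\beta_2>0$.
\item[(A4)] There is no pair of a number $\alpha>0$ and a measurable
$\gamma:\cals\to[0,\alpha)$ such that
\begin{equation}\label{arith}
\log\rho(x_0)\in\gamma(x_{-1})-\gamma(x_0)+\alpha\zz\qquad\text{a.s.}
\end{equation}
\end{itemize}
\end{assume}

By Jensen's inequality, $\beta_1E\log\rho_0\le\Lambda(\beta_1)<0$. So
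\eqref{speed} applies, and $\vp=(1+2ER)^{-1}$. For $\kappa\in(0,2]$ and
$b>0$, let $\call_{\kappa,b}$ denote the stable law, and also its
continuous distribution function, given by
\begin{equation}\label{stable}
\log\widehat\call_{\kappa,b}(t)=
\begin{cases}
-b|t|^\kappa\bigl(1-i\sgn(t)\tan\frac{\pi\kappa}2\bigr),&\kappa\ne1,\\[2pt]
-b|t|\bigl(1+i\sgn(t)\frac2\pi\log|t|\bigr),&\kappa=1.
\end{cases}
\end{equation}
Multiplication by $a>0$ turns $\call_{\kappa,b}$ into
$\call_{\kappa,a^\kappa b}$, up to a translation when $\kappa=1$.

\begin{theorem}[Mayer-Wolf, Roitershtein and Zeitouni]\label{main}
Under Assumption~\ref{main-ass}, the $\limsup$ in \eqref{defs} is a limit
and $\Lambda$ has exactly one positive zero $\kappa$. For some $b>0$, as
$n\to\infty$:
\begin{itemize}
\item[(i)] If $\kappa\in(0,1)$, then
$\pp(n^{-\kappa}X_n\le\zf)\to1-\call_{\kappa,b}(\zf^{-1/\kappa})$ for
$\zf>0$.
\item[(ii)] If $\kappa=1$, then
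$\pp\bigl(n^{-1}(\log n)^2(X_n-\delta(n))\le\zf\bigr)\to
1-\call_{1,b}(-\zf)$, for some $A_1>0$ and
$\delta(n)\sim n/(A_1\log n)$.
\item[(iii)] If $\kappa\in(1,2)$, then
$\pp\bigl(n^{-1/\kappa}(X_n-n\vp)\le\zf\bigr)\to1-\call_{\kappa,b}(-\zf)$.
\item[(iv)] If $\kappa=2$, then
$\pp\bigl((n\log n)^{-1/2}(X_n-n\vp)\le\zf\bigr)\to\call_{2,b}(\zf)$.
\end{itemize}
\end{theorem}

The assertions about $\Lambda$ are part of Lemma~\ref{chain}. As in
\cite{kks,mrz}, the limit laws come from those of the hitting times. Let
$B_n=n^{1/\kappa}$ for $\kappa<2$, and $B_n=(n\log n)^{1/2}$ for
$\kappa=2$.

\begin{proposition}\label{hit}
Under Assumption~\ref{main-ass}, for some $\tilde b>0$, the following
variables converge in annealed law to $\call_{\kappa,\tilde b}$:
\[
\frac{T_n}{B_n}\ \ \text{if }\kappa<1,\qquad
\frac{T_n-nD(n)}{B_n}\ \ \text{if }\kappa=1,\qquad
\frac{T_n-n/\vp}{B_n}\ \ \text{if }1<\kappa\le2 .
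\]
Here $D$ is a function on $(0,\infty)$ with $D(r)\sim A_1\log r$ as
$r\to\infty$ and $0\le D'(r)\le C/r$, for some $A_1,C>0$.
\end{proposition}

Let us recall the standard passage from Proposition~\ref{hit} to
Theorem~\ref{main}. If $X_n<k$, then either $T_{k+j}>n$ or the walk
returns to $k$ after $T_{k+j}$. By stationarity,
\[
\pp(T_k>n)\le\pp(X_n<k)\le\pp(T_{k+j}>n)+\pp\bigl(\inf\nolimits_iX_i\le-j\bigr),
\]
and the last term vanishes as $j\to\infty$. So, given $y_n\to\infty$, it
suffices to show that $\pp(T_k>n)$ has one and the same limit along all
integer sequences $k=y_n+O(1)$. This is then the limit of
$\pp(X_n\le y_n)$.

For (i) take $y_n=\zf n^\kappa$, so that $n/B_k\to\zf^{-1/\kappa}$ and
$b=\tilde b$. For (iii) and (iv) take $y_n=n\vp+\zf B_n$. Then
$(n-k/\vp)/B_k\to-\zf\,\vp^{-1-1/\kappa}$, which gives the claims with
$b=\tilde b\,\vp^{1+\kappa}$, since $\call_{2,b}$ is symmetric. For (ii)
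let $r_n$ solve $r_nD(r_n)=n$, so that $r_n\sim n/(A_1\log n)$, and take
$y_n=r_n+\zf n/(\log n)^2$. Then $k\sim r_n$, hence $D(k)-D(r_n)\to0$ and
\[
\frac{n-kD(k)}k=-\frac{(k-r_n)D(k)}k-\frac{r_n}k\bigl(D(k)-D(r_n)\bigr)
\longrightarrow-A_1^2\zf .
\]
The limit is therefore
$1-\call_{1,\tilde b}(-A_1^2\zf)=1-\call_{1,b}(d-\zf)$, with
$b=\tilde b/A_1^2$ and a constant $d$. Thus (ii) holds with
$\delta(n)=r_n+dn/(\log n)^2$.

\medskip
The proof of Proposition~\ref{hit} rests on one identity. The quenched
characteristic function of $(T_n-n)/2$ is a product of continued
fractions $\phi_k$, and a large trap affects many consecutive factors.
We multiply the partial product $\phi_1\cdots\phi_k$ by
$(1+(1-\phi_k)R_k)^{-1}$, where $R_k$ is the series $R$ seen from site
$k$. By \eqref{key} below, passing from $k$ to $k+1$ then merely replaces
$\phi_k$ by $z\phi_k$ in this extra factor, where $z=e^{it/B_n}$. The
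tail of $R$ determines the mean effect of the replacement, and the
ergodic theorem adds up these effects. There is no need to locate the
traps or to separate them.

Several ingredients are borrowed. The continued fraction is familiar from
large deviations for $T_n$ \cite{cgz}. Correcting a characteristic
function by an approximate eigenfunction is in the spirit of the work of
Guivarc'h and Le Page on affine recursions \cite{glp08}, and the use of
coboundaries goes back to Gordin \cite{gordin}. The tail asymptotics of
$R$ are due to Kesten \cite{kesten} in the i.i.d.\ case and to
\cite{mrz,saporta,roit} in Markov settings. We prove them again, by
combining Goldie's comparison of $(1+R)^s$ with $R^s$ \cite{goldie} and
the Mellin transform method found in \cite[Appendix~A]{glp16} and
\cite{bt}. We have not seen \eqref{key} used for these limit laws before.
Apart from \eqref{speed} and textbook facts, we quote only the analytic
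Fredholm theorem and the Wiener--Ikehara theorem.

Section~\ref{proofs} has three parts. Subsection~\ref{proper} collects
what is needed about the chain. Subsection~\ref{charf} derives
Proposition~\ref{hit} from a tail condition on $R$, and
Subsection~\ref{tails} verifies that condition. Section~\ref{final}
discusses the scale parameter.

\section{Proofs}
\label{proofs}

The letter $C$ stands for constants that do not depend on $n$, $k$, $x$
or $\omega$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Changing
$\omega(\cdot)$ on a $\mu$-null set, we may assume that
$\rho(x)\asymp1$ on all of $\cals$. In particular $R\ge C^{-1}$.

\subsection{Mixing and moment bounds for the underlying chain}
\label{proper}

We use (A1) only through the following consequence: for some $m\ge1$ and
$c\ge1$,
\begin{equation}\label{mix}
H^m(x,\cdot)\le c\mu\qquad\text{and}\qquad
\bar H(x,\cdot):=\frac1m\sum_{j=1}^mH^j(x,\cdot)\ge c^{-1}\mu,
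\qquad x\in\cals .
\end{equation}
For a finite irreducible chain take $m=|\cals|$. In the other case,
integrating the bounds of (A1) against $\mu$ shows that $\psi\asymp\mu$.

Let $\calb$ be the space of bounded measurable functions $\cals\to\cc$
with the supremum norm, and let $H_sf=H(\rho^sf)$ for $s\in\cc$. Along
with $R=R_0$ we shall need the stationary sequences
\[
R_k=\sum_{j\ge1}\rho(x_{k+1})\cdots\rho(x_{k+j}),\qquad
Y_k=\sum_{j\ge0}\rho(x_k)\rho(x_{k-1})\cdots\rho(x_{k-j}).
\]

\begin{lemma}\label{chain}\mbox{}
\begin{itemize}
\item[(a)] The chain is ergodic. For every $f\in\calb$ there is
$g\in\calb$ with $f-\mu(f)=g-Hg$ and $\|g\|\le C\|f\|$.
\item[(b)] The $\limsup$ in \eqref{defs} is a limit, and $\Lambda$ has a
unique positive zero $\kappa$. It is negative on $(0,\kappa)$, and
$-\Lambda(\beta)\asymp\kappa-\beta$ as $\beta\uparrow\kappa$. Uniformly
in $\beta\in[0,\kappa]$,
\begin{equation}\label{growth}
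H_\beta^n{\bf 1}(x)=E_x\Pi_n^\beta\asymp e^{n\Lambda(\beta)} .
\end{equation}
\item[(c)] If $0<p<\kappa$, then $\sup_xE_xR^p<\infty$ and
$EY_0^p<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On functions of $\mu$-mean zero, $\bar H$ acts as the positive kernel
$\bar H-c^{-1}\mu$, whose mass is $1-c^{-1}$. It is thus a strict
contraction of this subspace. Hence bounded $H$-invariant functions are
a.s.\ constant, and $I-\bar H$ is invertible on the subspace. Since
$I-\bar H$ is $I-H$ times a polynomial in $H$, the second claim follows.

(b) Let $\beta$ range over a bounded subset of $[0,\infty)$. Shifting the
indices in $\Pi_n^\beta$ by $j\le m$ changes it by a factor $\asymp1$. So
$H_\beta^n{\bf 1}\asymp H^jH_\beta^n{\bf 1}$, and \eqref{mix} gives
$E_x\Pi_n^\beta\asymp E\Pi_n^\beta$. By the Markov property,
$E\Pi_{n+k}^\beta\asymp E\Pi_n^\beta\,E\Pi_k^\beta$. Fekete's lemma,
applied to $\log E\Pi_n^\beta\pm\log C$, yields the existence of the
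limit and \eqref{growth}. The function $\Lambda$ is convex and Lipschitz
with $\Lambda(0)=0$, so (A3) gives the remaining claims.

(c) The $n$-th terms of the two series have $p$-th moments at most
$Ce^{n\Lambda(p)}$. Sum them by Minkowski's inequality if $p\ge1$, and by
subadditivity if $p<1$.
\end{proof}

\subsection{The characteristic function of the hitting times}
\label{charf}

In this subsection $\kappa\le2$. Let $\ell_k$ be the number of steps to
the left that a walk started at $k$ makes before it reaches $k+1$, and
let $\phi_k=E_\omega z^{\ell_k}$ for $|z|=1$. The strong Markov property
gives $E_\omega z^{(T_n-n)/2}=\phi_0\cdots\phi_{n-1}$. Conditioning on
the first step gives $\phi_k=\omega_k+(1-\omega_k)z\phi_{k-1}\phi_k$,
that is,
\begin{equation}\label{cf}
1/\phi_k=1+\rho_k(1-z\phi_{k-1}).
\end{equation}
In the basic setup the chain runs from right to left. Our first lemma
allows us to turn it around.

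\begin{lemma}\label{reverse}
It suffices to prove Proposition~\ref{hit} for the reversed environment
$\omega_k=\omega(x_k)$.
\end{lemma}

\begin{proof}
Erase the excursions of the walk from $0$ to the left. By \eqref{speed},
in either environment this changes all the $T_n$ by at most one a.s.\
finite random variable, which is negligible on the scale $B_n$. What
remains is the walk with $\omega_0=1$, for which $\phi_0=1$. For this
walk put $Q_k=1/(\phi_1\cdots\phi_k)$ and $Q_0=Q_{-1}=1$. Then \eqref{cf}
reads
\[
Q_k-Q_{k-1}=\rho_k(Q_{k-1}-Q_{k-2})+\rho_k(1-z)Q_{k-2}.
\]
The solution is
\[
Q_k=\sum_{J\subset\{1,\dots,k\}}(1-z)^{r(J)}\prod_{j\in J}\rho_j ,
\]
where $r(J)$ is the number of maximal runs of consecutive integers in
$J$. Indeed, the recursion splits the sets containing $k$ according to
whether they contain $k-1$. This formula is invariant under reversal of
$(\rho_1,\dots,\rho_k)$. By stationarity, the hitting times of the
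modified walk have the same annealed law in the two environments.
\end{proof}

From now on $\rho_k=\rho(x_k)$. Then $\phi_k$ is a stationary sequence
adapted to $\calf_k=\sigma(x_j:j\le k)$, and the law of $R_k$ given
$\calf_k$ is that of $R$ under $P_{x_k}$. Moreover,
\begin{equation}\label{mean}
E_\omega\ell_k=Y_k .
\end{equation}
To see this, note that on the way from $k$ to $k+1$ the mean number of
left steps from a site $j\le k$ is $\rho_j$ times the mean number of
right steps from $j$. There is one right step from $k$, and for $j<k$
there are as many right steps from $j$ as left steps from $j+1$. So the
site $j$ contributes $\rho_j\cdots\rho_k$ to $E_\omega\ell_k$.

The following condition will be verified in Subsection~\ref{tails}.

\begin{cont}
$P_x(R>r)\le Cr^{-\kappa}$ for all $x\in\cals$ and $r>0$. There is a
function $K\asymp1$ on $\cals$ such that $r^\kappa P_x(R>r)\to K(x)$ as
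$r\to\infty$, for every $x$.
\end{cont}

We first translate it into the form in which it is used. Let
$\hh=\{\lambda\in\cc:\re\lambda\ge0\}$, and note that
$|1+\lambda u|\ge\max(1,|\lambda|u)$ for $\lambda\in\hh$ and $u\ge0$.
With principal branches, define
\[
\chi(u)=\begin{cases}0,&\kappa<1,\\ u/(1+u),&\kappa=1,\\ u,&\kappa>1,\end{cases}
\qquad\quad
\Psi(\lambda)=\begin{cases}
\frac{\pi\kappa}{\sin\pi\kappa}\,\lambda^\kappa,&\kappa\ne1,2,\\
-\lambda\log\lambda,&\kappa=1,\\
-\lambda^2,&\kappa=2,\end{cases}
\]
and
\[
F_\lambda(u)=\frac{\lambda u}{1+\lambda u}-\lambda\chi(u).
\]

\begin{lemma}\label{abel}
Assume Condition T.
\begin{itemize}
\item[(a)] If $\lambda_n\to\lambda\ne0$ in $\hh$, then
$nE_xF_{\lambda_n}(R/B_n)\to K(x)\Psi(\lambda)$ for every $x$.
\item[(b)] Fix $a>0$. There are $C$ and $\kappa'\in[0,\kappa)$ such that
$nE_x|(F_\lambda-F_{\lambda'})(R/B_n)|\le Cy^{\kappa'}$ whenever $n\ge2$,
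$y\ge1$, and $\lambda,\lambda'\in\hh$ satisfy $|\lambda-\lambda'|\le a$
and $|\lambda|,|\lambda'|\le ay$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N_n(u)=nP_x(R>B_nu)$. For the Lipschitz functions $F$ below, which
vanish at $0$, we have $nE_xF(R/B_n)=\int_0^\infty F'(u)N_n(u)\,du$. If
$\kappa<2$, then $N_n(u)\le Cu^{-\kappa}$ and
$N_n(u)\to K(x)u^{-\kappa}$. If $\kappa=2$, then
\begin{equation}\label{two}
N_n(u)\le\frac{C}{u^2\log n},\qquad
\int_0^1uN_n(u)\,du=\frac1{\log n}\int_0^{B_n}rP_x(R>r)\,dr\to\frac{K(x)}2,
\end{equation}
and the last integral expression is bounded uniformly in $x$ and $n$.

(a) The derivative
$F_{\lambda_n}'(u)=\lambda_n[(1+\lambda_nu)^{-2}-\chi'(u)]$ is bounded,
for large $n$, by a constant times $\min(1,u^{-2})$, $\min(u,u^{-2})$ or
$\min(u,1)$, for $\kappa<1$, $\kappa=1$ or $\kappa>1$ respectively. If
$\kappa<2$, dominated convergence gives the limit $K(x)$ times
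\[
\int_0^\infty F_\lambda'(u)u^{-\kappa}du
=\kappa\int_0^\infty F_\lambda(u)u^{-\kappa-1}du=\Psi(\lambda).
\]
For $\lambda>0$ the last equality follows from
$\int_0^\infty u^{s-1}(1+u)^{-1}du=\pi/\sin\pi s$, $0<s<1$, or from
partial fractions if $\kappa=1$. It extends to $\hh\setminus\{0\}$ by
analyticity and continuity. If $\kappa=2$, use \eqref{two} and
$F_{\lambda_n}'(u)=-2\lambda_n^2u{\bf 1}_{\{u\le1\}}+O(\min(1,u^2))$.

(b) We have
\[
F_\lambda(u)-F_{\lambda'}(u)=(\lambda-\lambda')
\Bigl[\frac{u}{(1+\lambda u)(1+\lambda'u)}-\chi(u)\Bigr].
\]
This is $O(u)$. It is $O(1)$ if $\kappa\le1$, by the definition of
$F_\lambda$, and it is $O(yu^2)$ if $\kappa\ge1$. In the three cases it
is therefore at most a constant times $\min(1,u)$, $\min(1,yu^2)$ or
$y\min(u,u^2)$. The bounds on $N_n$ give the claim with $\kappa'=0$,
$1/2$ or $1$.
\end{proof}

We come to the main step. Write $L_n=(T_n-n)/2$,
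$f_n(x)=E_x\chi(R/B_n)$, and, for a fixed real $t\ne0$,
\[
\zeta=-it,\qquad
\eta_k=K(x_k)\bigl[\Psi\bigl(\zeta(1+Y_k)\bigr)-\Psi(\zeta Y_k)\bigr].
\]

\begin{proposition}\label{core}
Assume Condition T. Then $\eta_0$ is integrable and
\[
\ee\exp\bigl\{it\bigl(L_n/B_n-n\mu(f_n)\bigr)\bigr\}\longrightarrow e^{-E\eta_0}.
\]
\end{proposition}

\begin{proof}
Constants may now depend on $t$. Take $z=e^{it/B_n}$ and set
\[
v_k=1-\phi_k,\qquad w_k=1-z\phi_k,\qquad\Phi_k=\phi_1\cdots\phi_k,\qquad\Phi_0=1 .
\]
Then $v_k,w_k\in\hh$, $|\Phi_k|\le1$, and $\ee z^{L_n}=E\Phi_n$ by
stationarity.

\smallskip\noindent{\em Step 1: the identity.}
By \eqref{cf}, $1/\phi_{k+1}=1+\rho_{k+1}w_k$ and
$v_{k+1}/\phi_{k+1}=\rho_{k+1}w_k$. As $R_k=\rho_{k+1}(1+R_{k+1})$, it
follows that
\begin{equation}\label{key}
\frac{\phi_{k+1}}{1+v_{k+1}R_{k+1}}=\frac1{1+w_kR_k}.
\end{equation}
Therefore the numbers $a_k=E[\Phi_k/(1+v_kR_k)]$ satisfy
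\begin{equation}\label{step}
a_{k+1}=E\frac{\Phi_k}{1+w_kR_k}=a_k-E(\Phi_k\xi_k),\qquad
\xi_k:=E\Bigl(\frac{w_kR_k}{1+w_kR_k}-\frac{v_kR_k}{1+v_kR_k}\Bigm|\calf_k\Bigr).
\end{equation}

\smallskip\noindent{\em Step 2: the increment.}
The variables $\phi_k$ and $z\phi_k$ are the values at $t/B_n$ of the
quenched characteristic functions of $\ell_k$ and $1+\ell_k$. So
\eqref{mean} gives, a.s.,
\begin{equation}\label{lin}
B_nv_k\to\zeta Y_k,\qquad B_nw_k\to\zeta(1+Y_k),\qquad
B_n|v_k|,\ B_n|w_k|\le|t|(1+Y_k).
\end{equation}
Also $B_n(w_k-v_k)=B_n(1-z)\phi_k$ has modulus at most $|t|$. Let
\[
p=\min(1,2\kappa/3),\qquad q_n=B_n^{-p},\qquad\text{so that}\quad
1/n\le q_n\quad\text{and}\quad nq_n^2\to0 .
\]
(For $\kappa=2$ we have $nq_n^2=1/\log n$.) Use \eqref{lin}, the
inequality $\min(1,u)\le u^p$, and Lemma~\ref{chain}(c), which shows that
$E[(1+Y_k)^pR_k^p]<\infty$ on conditioning on $\calf_k$. We find
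\begin{equation}\label{small}
E|v_k|+|a_k-E\Phi_k|+|a_{k+1}-E\Phi_k|+\|f_n\|\le Cq_n .
\end{equation}
By the definition of $F_\lambda$,
\[
\xi_k=B_n(w_k-v_k)f_n(x_k)
+E\bigl[(F_{B_nw_k}-F_{B_nv_k})(R_k/B_n)\bigm|\calf_k\bigr].
\]
By \eqref{small}, the first term is $\zeta f_n(x_k)$ up to an error
$O(q_n^2)$ in $L^1$. By \eqref{lin} and Lemma~\ref{abel}, $n$ times the
second term tends a.s.\ to $\eta_k$ and is dominated by the integrable
variable $C(1+Y_k)^{\kappa'}$. Hence $\eta_k$ is integrable and
\begin{equation}\label{expand}
E\bigl|\xi_k-\zeta f_n(x_k)-\eta_k/n\bigr|=o(1/n),
\end{equation}
where the left side does not depend on $k$.

\smallskip\noindent{\em Step 3: summation.}
Put $\Gamma=\zeta\mu(f_n)+E\eta_0/n$ and $G_k=e^{k\Gamma}\Phi_k$. Since
$|\Gamma|\le Cq_n$ and $|\re\Gamma|\le C/n$, for $0\le k\le n$ we have
\begin{equation}\label{slow}
|e^{k\Gamma}|\le C,\qquad|G_k|\le C,\qquad E|G_{k+1}-G_k|\le Cq_n .
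\end{equation}
From \eqref{step} and \eqref{small},
$e^\Gamma a_{k+1}-a_k=E[\Phi_k(\Gamma-\xi_k)]+O(q_n^2)$. Multiply by
$e^{k\Gamma}$, sum over $0\le k<n$, and use \eqref{expand}:
\begin{equation}\label{sum}
a_0-e^{n\Gamma}a_n=\zeta\sum_{k<n}E\bigl[G_k\bigl(f_n(x_k)-\mu(f_n)\bigr)\bigr]
+\frac1n\sum_{k<n}E\bigl[G_k(\eta_k-E\eta_0)\bigr]+o(1).
\end{equation}
Both terms on the right are handled by summation by parts. For any random
variables $g_k$ with $|g_k|\le M$, it gives, in view of \eqref{slow},
\begin{equation}\label{parts}
\Bigl|\sum_{k<n}E\bigl[G_k(g_k-g_{k+1})\bigr]\Bigr|\le CM(1+nq_n)\le CMnq_n .
\end{equation}
For the first term, write $f_n-\mu(f_n)=g-Hg$ with $\|g\|\le Cq_n$, by
Lemma~\ref{chain}(a). Since $E[G_kHg(x_k)]=E[G_kg(x_{k+1})]$, the term is
$O(nq_n^2)$ by \eqref{parts}.

For the second term, fix $\varepsilon>0$. By the ergodic theorem,
$\eta_k-N^{-1}\sum_{j<N}\eta_{k+j}$ is $L^1$-close to $\eta_k-E\eta_0$
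for large $N$. It equals $g_k-g_{k+1}$ with
$g_k=N^{-1}\sum_{0\le i<j<N}\eta_{k+i}$. Truncating $g_k$, we obtain a
bounded sequence, not depending on $n$, with
$E|\eta_k-E\eta_0-(g_k-g_{k+1})|\le\varepsilon$. By \eqref{parts}, the
second term has modulus at most $C\varepsilon+o(1)$.

Thus the right side of \eqref{sum} tends to $0$. By \eqref{small},
$a_0\to1$ and $a_n-E\Phi_n\to0$. So $e^{n\Gamma}E\Phi_n\to1$, which is
the assertion.
\end{proof}

\paragraph{Completion of the proof of Proposition~\ref{hit}.}
Let
\begin{equation}\label{sigma}
\sigma=E\bigl[K(x_0)\bigl((1+Y_0)^\kappa-Y_0^\kappa\bigr)\bigr],\qquad
b_0=\begin{cases}\dfrac{\pi\kappa\,\sigma}{2\sin(\pi\kappa/2)},&\kappa<2,\\[6pt]
\sigma,&\kappa=2.\end{cases}
\end{equation}
These numbers are positive, and finite by Lemma~\ref{chain}(c). If
$\kappa\ne1$, then $E\eta_0=\sigma\Psi(-it)$ by homogeneity. If
$\kappa=1$, the same holds up to a fixed real multiple of $it$.
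Comparison with \eqref{stable} shows that
$\sigma\Psi(-it)=-\log\widehat\call_{\kappa,b_0}(t)$. By
Proposition~\ref{core} and L\'evy's continuity theorem,
\[
\bigl(T_n-n-2nB_nE\chi(R/B_n)\bigr)\big/B_n
\]
converges in law to $\call_{\kappa,\tilde b}$ with
$\tilde b=2^\kappa b_0$, up to a translation when $\kappa=1$. For
$\kappa<1$ the centering is $n=o(B_n)$. For $\kappa>1$ it is
$n(1+2ER)=n/\vp$. For $\kappa=1$ the claim holds with a suitable constant
$d_0$ in
\[
D(r)=d_0+2E\frac{rR}{r+R}=d_0+2\int_0^\infty\frac{P(R>u)}{(1+u/r)^2}\,du .
\]
Condition T gives $uP(R>u)\to\mu(K)$, whence $D(r)\sim2\mu(K)\log r$. It
also gives $0\le D'(r)=2E[R^2/(r+R)^2]\le2E\min(1,R^2/r^2)\le C/r$. \qed

\subsection{The tail of the random variable $R$}
\label{tails}

It remains to verify Condition T. We use two classical theorems.

\medskip\noindent{\bf Analytic Fredholm theorem} \cite{steinberg}.
{\em Let $s\mapsto A_s$ be an entire function with values in the compact
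operators on a complex Banach space. If $I-A_s$ is invertible for one
$s$, then it is invertible outside a set without finite accumulation
points, and $(I-A_s)^{-1}$ is meromorphic on $\cc$.}

\medskip\noindent{\bf Wiener--Ikehara theorem} \cite[Sect.~III.4]{korevaar}.
{\em Let $\nu$ be a positive measure on $[a,\infty)$, where $a>0$.
Suppose that $\int r^{-s}\nu(dr)$ converges for $\re s>1$, and that
$\int r^{-s}\nu(dr)-A/(s-1)$ extends continuously to $\re s\ge1$. Then
$\nu([a,r])/r\to A$ as $r\to\infty$.}

\begin{proposition}\label{tail}
Assumption~\ref{main-ass} implies Condition T.
\end{proposition}

\begin{proof}
Consider
\[
M_s(x)=E_xR^s,\qquad
\Delta_s(x)=E_x\bigl[(1+R)^s-R^s\bigr]=sE_x\int_0^1(R+u)^{s-1}du .
\]
By Lemma~\ref{chain}(c) and $R\ge C^{-1}$, these are analytic
$\calb$-valued functions of $s$, on $\re s<\kappa$ and on
$\re s<\kappa+1$ respectively. For the same reasons
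$\Delta_\beta\asymp1$, uniformly for real $\beta$ near $\kappa$. The
relation $R=\rho(x_1)(1+R_1)$ gives
\begin{equation}\label{mellin}
(I-H_s)M_s=H_s\Delta_s .
\end{equation}

\smallskip\noindent{\em Step 1: continuation.}
By \eqref{mix}, $|H_s^mf|\le C_s\,\mu(|f|)$ pointwise. Hence $H_s^m$ maps
$L^2(\mu)$ boundedly into $\calb$. As an operator on $L^2(\mu)$ it has a
bounded integral kernel, so it is Hilbert--Schmidt. It follows that
$H_s^{2m}$ is compact on $\calb$. It is entire in $s$, and by
\eqref{growth} its spectral radius is less than $1$ for
$s\in(0,\kappa)$. Therefore
\[
(I-H_s)^{-1}=(I+H_s+\dots+H_s^{2m-1})(I-H_s^{2m})^{-1}
\]
is meromorphic, and \eqref{mellin} continues $M_s$ meromorphically to
$\re s<\kappa+1$. The right side of \eqref{mellin} has no poles there. So
at any pole $s$ of $M$, the leading Laurent coefficient $f\ne0$ satisfies
$H_sf=f$.

\smallskip\noindent{\em Step 2: the pole at $\kappa$.}
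As $\beta\uparrow\kappa$, \eqref{mellin} and Lemma~\ref{chain}(b) give
\[
M_\beta=\sum_{n\ge1}H_\beta^n\Delta_\beta\asymp\sum_{n\ge1}e^{n\Lambda(\beta)}
\asymp\frac1{\kappa-\beta}.
\]
Thus $\kappa$ is a simple pole. Define $K\in\calb$ by
$(\kappa-s)M_s\to\kappa K$ as $s\to\kappa$. Then $K\asymp1$ and
$H_\kappa K=K$.

\smallskip\noindent{\em Step 3: no other pole on the line $\re s=\kappa$.}
Suppose that $H_{\kappa+i\theta}f=f$ with $\theta\ne0$ real and $f\ne0$.
Normalize $f$ so that $\sup|f|/K=1$. Then $h=K-|f|$ has infimum $0$, and
$h\ge H_\kappa h$ because $|f|\le H_\kappa|f|$. Iterating and using
\eqref{mix}, we get $h\ge C^{-1}\bar Hh\ge(Cc)^{-1}\mu(h)$ everywhere.
Hence $\mu(h)=0$, that is, $f=Ke^{i\varphi}$ $\mu$-a.e.\ for a real
measurable $\varphi$. For $\mu$-a.e.\ $x$,
\[
\int H(x,dy)\rho(y)^\kappa K(y)\,e^{i(\theta\log\rho(y)+\varphi(y)-\varphi(x))}
=K(x)=\int H(x,dy)\rho(y)^\kappa K(y),
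\]
so the exponential equals $1$ almost surely. This is \eqref{arith} with
$\alpha=2\pi/|\theta|$ and $\gamma=\varphi/\theta\bmod\alpha$, contrary
to (A4).

\smallskip\noindent{\em Step 4: the tail.}
The measure $\nu(dr)=r^{\kappa+1}P_x(R\in dr)$ has
$\int r^{-s}\nu(dr)=M_{\kappa+1-s}(x)$. By Steps 1--3, the
Wiener--Ikehara theorem applies with $A=\kappa K(x)$. Integration by
parts then gives
\[
P_x(R>r)=(\kappa+1)\int_r^\infty\frac{\nu((0,u])}{u^{\kappa+2}}\,du
-\frac{\nu((0,r])}{r^{\kappa+1}}\sim K(x)r^{-\kappa}.
\]
The same argument applied to $\mu(M_s)$ shows that
$P(R>r)\le Cr^{-\kappa}$. Finally $R\le CR_m$, since $\rho$ is bounded
and $R_m$ is bounded below. So \eqref{mix} yields
$P_x(R>r)\le cP(CR>r)$ for all $x$, which is the uniform bound.
\end{proof}

This completes the proof of Proposition~\ref{hit}, and with it that of
Theorem~\ref{main}.

\begin{remark}\label{span}
In \cite{mrz}, non-arithmeticity is phrased as the absence of a {\em
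largest} $\alpha$ for which \eqref{arith} can hold. This is equivalent to
(A4). Indeed, Steps 1 and 2 do not use (A4). If \eqref{arith} holds and
$s=\kappa+2\pi i/\alpha$, then $f=Ke^{2\pi i\gamma/\alpha}$ satisfies
$H_sf=f$ $\mu$-a.e., and $H_s^mf$ is a nonzero fixed point of $H_s$ in
$\calb$. By Step 1, such points $s$ do not accumulate at $\kappa$ or
anywhere else. So if some $\alpha$ is admissible, there is a largest one.
\end{remark}

\section{Summary and Final Remarks}
\label{final}

The proof has two separate parts. The identity \eqref{key} and a
summation by parts turn the tail of $R$ into a stable law for $T_n$, and
the tail of $R$ is read off from a single pole of its Mellin transform.
Both parts use (A1) only through \eqref{mix}. Theorem~\ref{main}
therefore holds whenever \eqref{mix} and (A2)--(A4) do, which allows
periodic chains on general state spaces.

The scale parameter is given by \eqref{sigma}. In the i.i.d.\ case $K$ is
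constant and $Y_0$ has the law of $R$. Equation \eqref{mellin} then gives
$\kappa K\,E(\rho_0^\kappa\log\rho_0)=E[(1+R)^\kappa-R^\kappa]$, which is
Goldie's formula \cite{goldie}. Hence
\[
\sigma=\kappa K^2E(\rho_0^\kappa\log\rho_0).
\]
For $\kappa<2$ this agrees with the constants found in \cite{esz,estz},
where uniform ellipticity is not assumed.

Finally, the polynomial $Q_k$ in the proof of Lemma~\ref{reverse} has the
form of the partition function of a random field Ising chain. The power
$\lambda^\kappa$ in $\Psi$ is an annealed analogue of the singularity of
its free energy predicted by Derrida and Hilhorst \cite{dh} and
established, under regularity assumptions, in \cite{ggg}.

\begin{thebibliography}{99}

\bibitem{alili} S.~Alili, Asymptotic behaviour for random walks in random
environments, {\em J. Appl. Probab.} {\bf 36} (1999), 334--349.

\bibitem{bk} B.~Basrak and P.~Kevei, Limit theorems for branching
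processes with immigration in a random environment, arXiv:2002.00634.

\bibitem{bt} B.~K.~Beare and A.~A.~Toda, Determination of Pareto
exponents in economic models driven by Markov multiplicative processes,
{\em Econometrica} {\bf 90} (2022), 1811--1833.

\bibitem{cgz} F.~Comets, N.~Gantert and O.~Zeitouni, Quenched, annealed
and functional large deviations for one-dimensional random walk in random
environment, {\em Probab. Theory Related Fields} {\bf 118} (2000),
65--114.

\bibitem{dh} B.~Derrida and H.~J.~Hilhorst, Singular behaviour of certain
infinite products of random $2\times2$ matrices, {\em J. Phys. A}
{\bf 16} (1983), 2641--2654.

\bibitem{dg} D.~Dolgopyat and I.~Goldsheid, Quenched limit theorems for
nearest neighbour random walks in 1D random environment, {\em Comm. Math.
Phys.} {\bf 315} (2012), 241--277.

\bibitem{estz} N.~Enriquez, C.~Sabot, L.~Tournier and O.~Zindy, Stable
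fluctuations for ballistic random walks in random environment on $\zz$,
arXiv:1004.1333.

\bibitem{esz} N.~Enriquez, C.~Sabot and O.~Zindy, Limit laws for
transient random walks in random environment on $\zz$, {\em Ann. Inst.
Fourier} {\bf 59} (2009), 2469--2508.

\bibitem{ggg} G.~Genovese, G.~Giacomin and R.~L.~Greenblatt, Singular
behavior of the leading Lyapunov exponent of a product of random
$2\times2$ matrices, {\em Comm. Math. Phys.} {\bf 351} (2017), 923--958.

\bibitem{goldie} C.~M.~Goldie, Implicit renewal theory and tails of
solutions of random equations, {\em Ann. Appl. Probab.} {\bf 1} (1991),
126--166.

\bibitem{gordin} M.~I.~Gordin, The central limit theorem for stationary
processes, {\em Soviet Math. Dokl.} {\bf 10} (1969), 1174--1176.

\bibitem{glp08} Y.~Guivarc'h and \'E.~Le~Page, On spectral properties of
a family of transfer operators and convergence to stable laws for affine
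random walks, {\em Ergodic Theory Dynam. Systems} {\bf 28} (2008),
423--446.

\bibitem{glp16} Y.~Guivarc'h and \'E.~Le~Page, Spectral gap properties
for linear random walks and Pareto's asymptotics for affine stochastic
recursions, arXiv:1204.6004.

\bibitem{kesten} H.~Kesten, Random difference equations and renewal
theory for products of random matrices, {\em Acta Math.} {\bf 131}
(1973), 207--248.

\bibitem{kks} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, A limit law for
random walk in a random environment, {\em Compositio Math.} {\bf 30}
(1975), 145--168.

\bibitem{korevaar} J.~Korevaar, {\em Tauberian Theory: A Century of
Developments}, Springer, Berlin, 2004.

\bibitem{mrz} E.~Mayer-Wolf, A.~Roitershtein and O.~Zeitouni, Limit
theorems for one-dimensional transient random walks in Markov
environments, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 40}
(2004), 635--659; arXiv:math/0308154.

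\bibitem{ps} J.~Peterson and G.~Samorodnitsky, Weak quenched limiting
distributions for transient one-dimensional random walk in a random
environment, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}
(2013), 722--752.

\bibitem{roit} A.~Roitershtein, One-dimensional linear recursions with
Markov-dependent coefficients, {\em Ann. Appl. Probab.} {\bf 17} (2007),
572--608.

\bibitem{saporta} B.~de~Saporta, Tail of the stationary solution of the
stochastic equation $Y_{n+1}=a_nY_n+b_n$ with Markovian coefficients,
{\em Stochastic Process. Appl.} {\bf 115} (2005), 1954--1978.

\bibitem{solomon} F.~Solomon, Random walks in a random environment,
{\em Ann. Probab.} {\bf 3} (1975), 1--31.

\bibitem{steinberg} S.~Steinberg, Meromorphic families of compact
operators, {\em Arch. Rational Mech. Anal.} {\bf 31} (1968), 372--379.

\bibitem{notes} O.~Zeitouni, Random walks in random environment, in
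{\em Lectures on Probability Theory and Statistics}, Lecture Notes in
Math. {\bf 1837}, Springer, Berlin, 2004, 189--312.

\end{thebibliography}
\end{document}
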